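# Elliptic R-matrices that define regular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(z)$ be a solution of the quantum Yang–Baxter equation on $V\otimes V$, with $R(0)=I$, that has a simple degeneration at $\tau$ and is invertible at $2\tau,3\tau,\dots$. We show that $TV/(\operatorname{im}R(\tau))$ is a Koszul algebra. The main theorem says that if $R$ is elliptic and this algebra has finite global dimension and finite Gelfand–Kirillov dimension, then $R$ is a cocycle twist of Belavin's R-matrix and the algebra is a twist of one of Feigin and Odesskii's algebras $Q_{n,k}(E,\tau')$. No symmetry of $R$, no classical limit and no deformation parameter is assumed.

## 1. Introduction

### 1.1. Up to twisting, Feigin and Odesskii's algebras are unique

The relations of the elliptic algebra $Q_{n,k}(E,\tau)$ of [OF] are the image of Belavin's R-matrix at $z=\tau$. Chirvasitu, Kanda and Smith [CKS] used this to show that $Q_{n,k}(E,\tau)$ is Koszul, with the Hilbert series of a polynomial ring, when $\tau$ is not a torsion point. In [CKS, §6.4.3] they ask what can be said about the algebras obtained in the same way from other solutions of the Yang–Baxter equation. We show that Koszulity is a general phenomenon. We also show that no other elliptic solution gives an analogue of the polynomial ring, apart from an explicit list of twists.

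Let $V$ be a complex vector space of dimension $n$. An *R-matrix* is an entire, nowhere zero function $R:\mathbb C\to\operatorname{End}(V\otimes V)$ such that $R(0)=I$ and
$$R(u)_{12}R(u+v)_{23}R(v)_{12}=R(v)_{23}R(u+v)_{12}R(u)_{23}.\tag{1.1}$$
Then $R(z)R(-z)=c(z)I$ for an even scalar function $c$ [CKS, Lem. 2.3], and $R(z)$ is invertible exactly when $c(z)\neq0$.

We call $R$ *elliptic* if it is a theta operator in the sense of [CKS]: there is a lattice $\Lambda$ such that $R(z+\lambda)=e^{a_\lambda z+b_\lambda}R(z)$ for all $\lambda\in\Lambda$. We call $\tau\in\mathbb C$ *nonresonant* if $c$ has a simple zero at $\tau$ and $c(j\tau)\ne0$ for all integers $j\ge2$. Put
$$A(R,\tau):=TV/(\operatorname{im}R(\tau)).$$

**Theorem 1.1** (Theorem 4.2). *For every R-matrix $R$ and every nonresonant $\tau$, the algebra $A(R,\tau)$ is Koszul.*

The operators $R^\omega_{n,k,\tau'}$ in the next statement are defined in §1.2.

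**Theorem 1.2** (§9). *Let $R$ be an elliptic R-matrix and let $\tau$ be nonresonant. The following are equivalent.*

1. *$A(R,\tau)$ has finite global dimension and finite Gelfand–Kirillov dimension.*
2. *The Hilbert series of $A(R,\tau)$ is $(1-t)^{-n}$.*
3. *After changing the basis of $V$, rescaling $z$ and $\tau$, and multiplying by a nowhere zero scalar function, $R=R^\omega_{n,k,\tau'}$, where $\tau'$ is not a torsion point and $\tau-\tau'\in\frac1n(\mathbb Z+\mathbb Z\eta)$.*

Artin–Schelter regular algebras satisfy (1) by definition.

**Corollary 1.3** (§9). *Let $R$ be elliptic and $\tau$ nonresonant. If $A(R,\tau)$ is Artin–Schelter regular, then it is a cocycle twist of a Zhang twist of some $Q_{n,k}(E,\tau')$. If in addition $n$ is squarefree, then $R$ is Belavin's R-matrix, up to the operations in (3), and $A(R,\tau)$ and $Q_{n,k}(E,\tau')$ have equivalent categories of graded modules.*

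### 1.2. Belavin's R-matrix and its twists

Let $E=\mathbb C/(\mathbb Z+\mathbb Z\eta)$, $\Gamma_0=\frac1n(\mathbb Z+\mathbb Z\eta)$ and $e(z)=e^{2\pi iz}$. Define $S,T\in\operatorname{GL}(V)$ on a basis indexed by $\mathbb Z_n$ by $Sx_j=e(j/n)x_j$ and $Tx_j=x_{j+1}$. For $k$ prime to $n$ and $\tau'\notin\Gamma_0$, let $R_{n,k,\tau'}(z)$ be Belavin's operator [Be], normalized as in [CKS, §1.2].

We use the following facts from [CKS, Thm. 1.6, Props. 2.4 and 2.6, Thm. 5.7, Cor. 5.9]. The operator $R=R_{n,k,\tau'}$ is entire, satisfies (1.1) and $R(0)=I$, and commutes with $S\otimes S$ and $T\otimes T$. Moreover,
$$\begin{aligned}R(z+\tfrac1n)&=(-1)^{n-1}(1\otimes S^{-k})R(z)(S^k\otimes 1),\\ R(z+\tfrac\eta n)&=e\big(-nz+\tau'+\tfrac12-\tfrac{n+1}2\eta\big)(1\otimes T^{-1})R(z)(T\otimes 1).\end{aligned}\tag{1.2}$$
It fails to be invertible exactly on $\pm\tau'+\Gamma_0$. If $\tau'$ is not torsion, then $c$ has simple zeros, and the rank of $R$ is $\binom n2$ on $\tau'+\Gamma_0$ and $\binom{n+1}2$ on $-\tau'+\Gamma_0$.

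Suppose $V=\bigoplus V^{(x)}$ is graded by a finite abelian group and an R-matrix $R$ preserves the total degree. For a bicharacter $\omega$, let $\Omega$ act on $V^{(x)}\otimes V^{(y)}$ by $\omega(x,y)$, and put $R^\omega:=\Omega R\Omega^{-1}$. On each $V^{\otimes d}$ the operator $\prod_{i<j}\Omega_{ij}$ conjugates every $R_{i,i+1}$ to $R^\omega_{i,i+1}$. Hence $R^\omega$ is an R-matrix, and $A(R^\omega,\tau)$ is a cocycle twist of $A(R,\tau)$ with the same Hilbert series.

If $m^2\mid n$, then $S^{n/m}$ and $T^{n/m}$ commute, and their joint eigenspaces grade $V$ by $\mathbb Z_m^2$. We write $R^\omega_{n,k,\tau'}$ for the twist of $R_{n,k,\tau'}$ by a bicharacter $\omega$ of such a group. Twists of this kind of the algebras were studied by Chirvasitu and Smith [CS] and by Davies [Da].

### 1.3. Earlier work

Belavin and Drinfeld [BD] classified the nondegenerate elliptic solutions of the *classical* Yang–Baxter equation in a simple Lie algebra. These are the classical limits of Belavin's R-matrices. Theorem 1.2 is a quantum counterpart for a single operator $R(z)$, which is not assumed to lie in a family with a classical limit. We know of no earlier result of this kind.

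Some hypothesis on the algebra is necessary. Tensor products and fusions of Belavin's R-matrices are elliptic, and so is the free-fermion eight-vertex R-matrix. See [X] for recent elliptic solutions on $\mathbb C^{2|2}$. Ellipticity is also necessary, since quantum affine spaces come from trigonometric R-matrices. We prove nothing about torsion or resonant values of $\tau$.

For constant Hecke symmetries, the analogue of Theorem 1.1 is due to Gurevich [Gu]. The use of total positivity in Proposition 4.3 comes from Phùng Hô Hai [Ha] and Davydov [Dv]. Proposition 3.2 adapts the socle argument of Kang, Kashiwara, Kim and Oh [KKKO]. The functor in §4 is the Schur–Weyl functor of Kang, Kashiwara and Kim [KKK]; see [KKOP] for categorical versions of both constructions. We prove what we need, because our R-matrix is not known in advance to come from a quantum group.

### 1.4. Methods

The arguments in [CKS] count the zeros of determinants of theta operators. We use the *sum* of the zeros, which Abel's theorem also controls.

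The R-matrix defines a tensor category containing simple $n$-dimensional objects $V_x$, $x\in\mathbb C$. We test a simple object against the high-degree components of $A(R,\tau)$, in the spirit of [HJ]. This gives a monotone function on each coset of $\mathbb Z\tau$, and Abel's theorem forces all these functions to be constant.

Their constancy makes a descent terminate. The descent is a substitute for the theory of Drinfeld polynomials [CP]. It shows that each degeneration of $R$ comes from an isomorphism, up to a one-dimensional factor, between some $V_x$ and either $V_0$ or its dual.

Isomorphisms of the first kind make $R$ quasi-periodic under a finite group. The second kind occurs for trigonometric R-matrices of type $A^{(2)}_{n-1}$, and we show that it cannot occur for elliptic ones. As in [Be] and [Po], quasi-periodicity and one residue then determine $R$.

### 1.5. Contents of this paper

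Section 2 collects standard facts and §3 introduces the tensor category. Section 4 proves Theorem 1.1 and the equivalence of (1) and (2). Sections 5 and 6 contain the application of Abel's theorem and the descent. Section 7 establishes quasi-periodicity, §8 rules out duality, and §9 completes the proof of Theorem 1.2.

## 2. Preliminaries

### 2.1. Functions with constant multipliers

Let $\Gamma\subset\mathbb C$ be a lattice and $\mu:\Gamma\to\mathbb C^\times$ a character. A *$\mu$-function* is a meromorphic function with $f(u+\gamma)=\mu(\gamma)f(u)$. Points of $\mathbb Q\Gamma$ are called *torsion*. We call $\mu$ *special* if it is the product of a character of finite order and a character $\gamma\mapsto e^{a\gamma}$.

* **(E1)** A nonzero entire $\mu$-function is a multiple of some $e^{au}$. So none exists if $\mu$ is not special, or if $\mu\neq1$ has finite order.
* **(E2)** (Abel) A nonzero $\mu$-function has equally many zeros and poles modulo $\Gamma$. The sum of its zeros minus the sum of its poles lies in $\Gamma$ if $\mu=1$, and is torsion if $\mu$ is special.

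### 2.2. Degenerate affine Hecke algebras

The algebra $H_m$ is generated by the symmetric group $S_m=\langle s_1,\dots,s_{m-1}\rangle$ and commuting elements $y_1,\dots,y_m$. The relations are $y_{a+1}=s_ay_as_a+s_a$, and $s_ay_b=y_bs_a$ for $b\ne a,a+1$.

We consider finite-dimensional modules on which the $y_a$ have integer eigenvalues. We write $\circ$ for the induction product and $\mathsf L(i)$ for the $H_1$-module with $y_1=i$. For an interval of integers $J=[i,j)$, let $\operatorname{row}(J)$ and $\operatorname{col}(J)$ be the one-dimensional modules with weights $(i,\dots,j-1)$ and $(j-1,\dots,i)$. The following facts are standard [Kl, Lu, Ze].

* **(H1)** The elements $\psi_a=1-(y_{a+1}-y_a)s_a$ satisfy the braid relations, $\psi_ay_b=y_{s_a(b)}\psi_a$, and $\psi_a^2=1-(y_a-y_{a+1})^2$. These are defining relations for $\mathbb C(y)\otimes_{\mathbb C[y]}H_m$.
* **(H2)** $H_m$ has finite global dimension. Every finite-dimensional module embeds in one induced from a finite-dimensional $\mathbb C[y]$-module.
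* **(H3)** Every simple module is a quotient of $\mathsf L(i)\circ\mathsf M'$ and a submodule of $\mathsf M'\circ\mathsf L(i)$, for some $i$ and some simple $\mathsf M'$. Products of rows span the Grothendieck group.
* **(H4)** The product $\operatorname{col}(J)\circ\operatorname{col}(J')$ is simple unless $J\cup J'$ is an interval strictly containing both $J$ and $J'$. In that case it has two composition factors, one of which is $\operatorname{col}(J\cup J')\circ\operatorname{col}(J\cap J')$.
* **(H5)** Each Specht module is a simple $H_m$-module on which $y_1$ acts by any prescribed integer $i$. The eigenvalues of the $y_a$ are then the contents of the boxes, shifted by $i$. For a rectangular shape, this module is a quotient of the product of its first column and the remaining rectangle.

## 3. Modules over an R-matrix

In this section $R$ is any R-matrix.

### 3.1. Definitions

A *module* is a finite-dimensional vector space $M$ with a meromorphic, generically invertible map $L_M(z):M\otimes V\to V\otimes M$ such that
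$$(R(z-w)\otimes1)(1\otimes L_M(w))(L_M(z)\otimes1)=(1\otimes L_M(z))(L_M(w)\otimes1)(1\otimes R(z-w)).\tag{3.1}$$
A *morphism* is a linear map that intertwines the operators $L$. Submodules and quotients are defined accordingly. The tensor product of two modules has $L_{M\otimes N}=(L_M\otimes1)(1\otimes L_N)$.

By (1.1), for each $x\in\mathbb C$ the space $V$ with $L(z)=R(x-z)$ is a module, denoted $V_x$. It is simple: setting $z=x$ shows that a submodule $K$ satisfies $K\otimes V\subseteq V\otimes K$. Equation (3.1) says that $L_M(z)$ is a morphism $M\otimes V_z\to V_z\otimes M$.

Reversing the order of all tensor factors, and replacing $L_M(z)$ by $L_M(-z)^{-1}$, gives modules over the R-matrix obtained by conjugating $R$ by the flip. This preserves all our hypotheses, so each statement below has a *mirror* version.

For $M\ne0$, let $a_x(M)$ and $b_x(M)$ be the orders of $L_M$ and $L_M^{-1}$ at $x$. (The order of a matrix is the least order of an entry.) Put
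$$\delta_x(M):=-a_x(M)-b_x(M)\ge0.$$
The leading Laurent coefficients of $L_M$ and $L_M^{-1}$ at $x$ are nonzero morphisms
$$\ell:M\otimes V_x\to V_x\otimes M,\qquad\bar\ell:V_x\otimes M\to M\otimes V_x.$$
They are mutually inverse if $\delta_x(M)=0$. Otherwise $\ell\bar\ell=0$.

The numbers $a_x$ and $b_x$ are superadditive on tensor products and do not decrease on passing to a subquotient. So $\delta_x$ is subadditive and does not increase on passing to a subquotient. Note that $a_x(V_y)=0$ and $\delta_x(V_y)=\operatorname{ord}_{x-y}c$.

### 3.2. Socles

**Lemma 3.1.** *Let $X$ be a nonzero submodule of $M\otimes N$, with $N$ simple. Then $X\not\subseteq M\otimes N'$ for every proper subspace $N'\subset N$. Hence $(1\otimes f)(X\otimes P)\neq0$ for every nonzero linear map $f$ defined on $N\otimes P$.*

*Proof.* Let $N'$ be the smallest subspace with $X\subseteq M\otimes N'$. It is spanned by the contractions of $X$ with linear forms on $M$. For generic $z$,
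$$(1\otimes L_N)(X\otimes V)=(L_M^{-1}\otimes1)(V\otimes X)\subseteq M\otimes V\otimes N'.$$
Contracting gives $L_N(N'\otimes V)\subseteq V\otimes N'$. So $N'$ is a submodule, and $N'=N$. ∎

For a simple module $M$, define $\sigma_xM:=\operatorname{im}\bar\ell\subseteq M\otimes V_x$.

**Proposition 3.2.** *Let $M$ be simple.*

1. *$\sigma_xM$ is the unique simple submodule of $M\otimes V_x$.*
2. *Every morphism $V_x\otimes M\to M\otimes V_x$ is a multiple of $\bar\ell$.*
3. *If $\delta_x(M)>0$, then $a_x(\sigma_xM)>a_x(M)$.*
4. *If $W\otimes M$ is simple and $\delta_x(W)=0$, then $W\otimes\sigma_xM$ is simple.*

*Proof.* Since $R(0)=I$, the leading coefficients at $x$ of $L^{-1}_{M\otimes V_x}$, $L^{-1}_{V_x\otimes M}$ and $L_{M\otimes V_x}$ are $\bar\ell\otimes1$, $1\otimes\bar\ell$ and $\ell\otimes1$.

(1) A nonzero submodule $X\subseteq M\otimes V_x$ satisfies $(\bar\ell\otimes1)(V\otimes X)\subseteq X\otimes V$. Contract the last factor. The mirror of Lemma 3.1 gives $\bar\ell(V\otimes M)\subseteq X$.

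(2) A morphism $f$ satisfies $(\bar\ell\otimes1)(1\otimes f)=(f\otimes1)(1\otimes\bar\ell)$. So $\bar\ell\otimes1$ kills $V\otimes f(\ker\bar\ell)$, and $f(\ker\bar\ell)=0$ by the mirror of Lemma 3.1. Thus $f$ factors through the simple module $\sigma_xM$. Now apply (1) and Schur's lemma.

(3) The map $\ell\otimes1$ kills $\sigma_xM\otimes V$, because $\ell\bar\ell=0$.

(4) We have $L^{-1}_{W\otimes M}=(1\otimes L_M^{-1})(L_W^{-1}\otimes1)$, and the leading coefficient of $L_W^{-1}$ is invertible. Hence $\sigma_x(W\otimes M)=W\otimes\sigma_xM$. ∎

In particular, $\operatorname{im}R(y-x)$ is the unique simple submodule of $V_x\otimes V_y$.

Let $\chi$ be a one-dimensional module. By Lemma 3.1, tensoring with $\chi$ preserves simplicity. So $\ell:\chi\otimes V_x\to V_x\otimes\chi$ is an isomorphism, and $\delta_x(\chi)=0$ for all $x$.

## 4. The Koszul property and the Hilbert series

From now on $\tau$ is nonresonant and $A=A(R,\tau)$. Put $h_l=\dim A_l$.

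A *line* is a coset $x+\mathbb Z\tau$. When a line is fixed we identify $x+i\tau$ with $i\in\mathbb Z$, and write $V_i$, $\sigma_i$, $\delta_i$, and so on. Nonresonance says that $\delta_i(V_j)$ equals $1$ if $|i-j|=1$ and equals $0$ otherwise.

### 4.1. The Schur–Weyl functor

The even function $c(y\tau)/(1-y^2)$ is holomorphic and nonzero near every integer. So we can multiply $R(y\tau)$, near $\mathbb Z$, by a nowhere zero scalar function to get $\tilde R(y)$ with $\tilde R(0)=I$ and $\tilde R(y)\tilde R(-y)=1-y^2$. On
$$\hat V=\bigoplus_{\nu\in\mathbb Z^m}V^{\otimes m}[[y_1-\nu_1,\dots,y_m-\nu_m]]$$
define $(\psi_av)(y)=\tilde R(y_{a+1}-y_a)_{a,a+1}\,v(s_ay)$.

These operators satisfy the relations in (H1). Since $\tilde R(0)=I$, the operators $s_a=(y_{a+1}-y_a)^{-1}(1-\psi_a)$ preserve $\hat V$. Thus $H_m$ acts on $\hat V$. We turn this into a right action using the anti-involution that fixes the $y_a$ and $s_a$.

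By (1.1), the action commutes with
$$L(z)=R(x+y_1\tau-z)_{12}\cdots R(x+y_m\tau-z)_{m,m+1}.$$
Therefore $\mathcal F(\mathsf M):=\hat V\otimes_{H_m}\mathsf M$ is a module in the sense of §3. By construction,
$$\mathcal F(\mathsf L(i))=V_i,\qquad\mathcal F(\mathsf M\circ\mathsf N)=\mathcal F(\mathsf M)\otimes\mathcal F(\mathsf N).$$
The map $\mathsf L(i+1)\circ\mathsf L(i)\to\mathsf L(i)\circ\mathsf L(i+1)$ given by $\psi_1$ is sent to a nonzero multiple of $R(\tau)$.

**Proposition 4.1.** *The functor $\mathcal F$ is exact. If $\mathsf M$ is simple, then $\mathcal F(\mathsf M)$ is zero or simple. In the latter case it is obtained from the trivial module $\mathbb C$ by a sequence of operations $\sigma_i$, where each $i$ is an eigenvalue of some $y_a$ on $\mathsf M$.*

*Proof.* Since $\hat V$ is flat over $\mathbb C[y]$, the groups $\operatorname{Tor}_p^{H_m}(\hat V,-)$ with $p>0$ vanish on induced modules. By (H2), $\operatorname{Tor}_p(\hat V,\mathsf M)\cong\operatorname{Tor}_{p+1}(\hat V,\mathsf N)$ for some finite-dimensional $\mathsf N$. Iterating and using finite global dimension shows that these groups vanish.

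By (H3), $\mathcal F(\mathsf M)$ is the image of a morphism $V_i\otimes\mathcal F(\mathsf M')\to\mathcal F(\mathsf M')\otimes V_i$. The remaining claims follow by induction from Proposition 3.2(1),(2). ∎

**Theorem 4.2.** *The algebra $A$ is Koszul.*

*Proof.* Let $J=[i,j)$. The module $\mathsf P=\mathsf L(i)\circ\cdots\circ\mathsf L(j-1)$ has one-dimensional weight spaces, so its lattice of submodules is distributive.

For $a,a+1\in J$, let $\mathsf W_a\subseteq\mathsf P$ be the submodule obtained by replacing $\mathsf L(a)\circ\mathsf L(a+1)$ by its submodule $\operatorname{col}([a,a+2))$. By exactness, $\mathcal F$ preserves sums and intersections, and
$$\mathcal F(\mathsf W_a)=V^{\otimes(a-i)}\otimes\operatorname{im}R(\tau)\otimes V^{\otimes(j-a-2)}.$$
So these subspaces generate a distributive lattice. This is Backelin's criterion for Koszulity [PP, Thm. 2.4.1]. ∎

### 4.2. Rows and columns

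In the proof above, $\mathsf P/\sum\mathsf W_a=\operatorname{row}(J)$ and $\bigcap\mathsf W_a=\operatorname{col}(J)$. Put
$$A_J:=\mathcal F(\operatorname{row}(J)),\qquad C_J:=\mathcal F(\operatorname{col}(J)).$$
As vector spaces, $A_J=A_{|J|}$ and $C_J=\bigcap_a\mathcal F(\mathsf W_a)=(A^!_{|J|})^*$. Both modules are simple or zero.

Let $\varepsilon$ be the homomorphism on the ring of symmetric functions that sends the $l$-th complete symmetric function to $h_l$. Let $\operatorname{ch}\mathsf M$ be the Frobenius characteristic of the $S_m$-module $\mathsf M$. Then
$$\dim\mathcal F(\mathsf M)=\varepsilon(\operatorname{ch}\mathsf M),\tag{4.1}$$
because both sides are additive and they agree on products of rows.

**Proposition 4.3.** *$A$ has finite global dimension and finite Gelfand–Kirillov dimension if and only if its Hilbert series is $(1-t)^{-n}$.*

*Proof.* Let $P(t)=\sum e_kt^k$ be the Hilbert series of $A^!$. By Koszulity, the Hilbert series of $A$ is $1/P(-t)$, and $A$ has finite global dimension if and only if $P$ is a polynomial. This proves "if".

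Conversely, (4.1) and (H5) show that $\varepsilon$ is nonnegative on Schur functions, and hence on skew Schur functions. So all minors of the matrix $(e_{j-i})$ are nonnegative. By [ASW], a polynomial with this property has only real zeros. Thus $P=\prod(1+\alpha_it)$ with $\alpha_i>0$.

Polynomial growth forces $\alpha_i\le1$, and $\prod\alpha_i$ is a positive integer. So every $\alpha_i=1$, and there are $e_1=n$ of them. ∎

**Lemma 4.4.** *Suppose $A_J$ and $C_J$ are nonzero. For $s\in J$, we have $\delta_s(A_J)=\delta_s(C_J)=0$. Moreover $a_s(C_J)$ is $1$ if $s-1\in J$ and $0$ otherwise, and $a_s(A_J)$ is $1$ if $s+1\in J$ and $0$ otherwise.*

*For $s\notin J$, both $\delta_s(A_J)$ and $\delta_s(C_J)$ are at most $1$, and they vanish unless $s$ is adjacent to $J$.*

*Proof.* The last statement follows from subadditivity.

Take $x=0$ and $J=[0,2)$. On $V_0\otimes V_1$ we have
$$L(z)=R(-z)_{12}R(\tau-z)_{23},\qquad L(z)^{-1}=\frac{R(z-\tau)_{23}R(z)_{12}}{c(z)c(z-\tau)}.$$
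Evaluate at $z=0$ and $z=\tau$, and use $R(-\tau)R(\tau)=0$. This gives
$$a_1(C_J)\ge1,\quad b_0(C_J)\ge0,\quad a_0(A_J)\ge1,\quad b_1(A_J)\ge0.$$

For general $J$ and $s\in J$, superadditivity now shows that $a_s$ is at least the claimed value and that $b_s$ is at least its negative. Since $a_s+b_s\le0$, equality holds. ∎

## 5. An application of Abel's theorem

**In §§5–8, and in §9 up to its last subsection, $R$ is elliptic with period lattice $\Lambda$, and $A$ has Hilbert series $(1-t)^{-n}$.**

The point $\tau$ is not torsion, since $j\tau\in\Lambda$ would give $c((j+1)\tau)=0$. We have $\dim C_J=\binom n{|J|}$, and (4.1) becomes
$$\dim\mathcal F(\mathsf M)=\dim\big((\mathbb C^n)^{\otimes m}\otimes_{S_m}\mathsf M\big).\tag{5.1}$$

Call a module $W$ *elliptic* if $L_W(z+\lambda)$ is a scalar multiple of $L_W(z)$ for every $\lambda\in\Lambda$. This class contains the $V_x$ and is closed under tensor products and subquotients. On each line, the *support* $\{i:\delta_i(W)>0\}$ of an elliptic module is finite. Modulo $\Lambda$, it is empty for all but finitely many lines.

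### 5.1. A monotonicity property

**Lemma 5.1.** *Let $U$ be a finite-dimensional vector space, $l\ge1$, and $K\subseteq A_l\otimes U$ a subspace. Let $A_1K\subseteq A_{l+1}\otimes U$ be its product with $A_1$. Then*
$$\frac{\dim A_1K}{h_{l+1}}\ge\frac{\dim K}{h_l}.$$

*Proof.* Put $X=A_{[1,l+1)}$ and $Y=A_{[0,l+1)}$. Multiplication is a surjective morphism $V_0\otimes X\to Y$, and $Y=\sigma_0X\subseteq X\otimes V_0$. The composite
$$Y\otimes X\to X\otimes V_0\otimes X\to X\otimes Y$$
is nonzero by Lemma 3.1.

The module $Y\otimes X$ is simple by Lemma 4.4, Proposition 4.1 and Proposition 3.2(4). So the composite is injective. After tensoring with $U$, it maps $Y\otimes K$ into $X\otimes A_1K$. ∎

Fix a simple elliptic module $W$ of dimension $d$, and fix a line. Put
$$L_i(t)=t^{-a_i(W)}L_W(x+i\tau+t).$$
For $J=[i,j)$, apply $L_i(t),\dots,L_{j-1}(t)$ in succession to get a map $W\otimes V^{\otimes|J|}\to V^{\otimes|J|}\otimes W$. By (3.1), this induces maps
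$$L_J:W\otimes A_J\to A_J\otimes W,\qquad L'_J:W\otimes C_J\to C_J\otimes W.$$
Let $N(J)$ and $N'(J)$ be the orders of their determinants at $t=0$, and put
$$\nu(J):=N(J)/(d\,h_{|J|}).$$

Let $p=\sum_i\delta_i(W)$. Since $t^pL_J^{-1}$ is holomorphic, $0\le\nu(J)\le p$. We say that $J$ is *covering* if it contains the support of $W$ on the line.

**Lemma 5.2.** *If $[i,j)$ is nonempty and covering, then $\nu([i-1,j))\le\nu([i,j))\le\nu([i,j+1))$.*

*Proof.* Let $K$ be the image of $L_{[i,j)}$ in $A_{j-i}\otimes U$, where $U=W[[t]]/(t^p)$. Its codimension is $N([i,j))$. Since $L_{i-1}(0)$ is invertible, the image of $L_{[i-1,j)}$ is $A_1K$. So the first inequality follows from Lemma 5.1.

The second inequality is the mirror of the first, because mirroring replaces $\nu$ by $p-\nu$ on covering intervals. ∎

### 5.2. The function $\nu$ is constant

Form the upper triangular $\mathbb Z\times\mathbb Z$ matrices with entries
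$$\mathbf h_{ij}=h_{j-i},\quad\mathbf e_{ij}=(-1)^{j-i}\tbinom n{j-i},\quad\mathbf N_{ij}=N([i,j)),\quad\mathbf N'_{ij}=(-1)^{j-i}N'([i,j)).$$
The Koszul complexes, with terms $C_{[i,s)}\otimes A_{[s,j)}$, are exact for $i<j$ and compatible with the maps above. Taking determinants gives
$$\mathbf e\mathbf h=1,\qquad\mathbf N'\mathbf h+\mathbf e\mathbf N=0.\tag{5.2}$$

**Proposition 5.3.** *On each line, $\nu(J)$ has the same value for all covering intervals $J$.*

*Proof.* By (5.2), $\mathbf N=-\mathbf h\mathbf N'\mathbf h$. The entry $\mathbf N'_{qs}$ vanishes unless $[q,s)$ meets the support and has length at most $n$. Also, $h_l$ agrees with the polynomial $\binom{l+n-1}{n-1}$ for all $l>-n$, if we set $h_l=0$ for $l<0$. Hence $N([i,j))$ is a polynomial in $(i,j)$ on the covering intervals.

This polynomial has total degree at most $n-1$, because $\nu$ is bounded. So there is a polynomial $B$ such that, uniformly on covering intervals,
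$$\nu([i,j))-B\big(\tfrac{-i}{j-i}\big)\to0\quad\text{as }j-i\to\infty.$$
By Lemma 5.2, $B$ is non-increasing on $[0,1]$, and $B(1)\le\nu(J)\le B(0)$ for every covering $J$. It remains to show that $B$ is constant. For this we use all the lines at once.

Let $\Theta_l(z)$ be the determinant of the map $W\otimes A_l\to A_l\otimes W$ induced by $L_W(z),\dots,L_W(z+(l-1)\tau)$. The function
$$\Theta_l(z)^n\Big/\prod_{s=0}^{l-1}\Theta_1(z+s\tau)^{h_l}$$
is elliptic. Its order at $x+i\tau$ is $n\,d\,h_l\cdot o_x(i)$, where
$$o_x(i)=\nu([i,i+l))-\sum_{s=0}^{l-1}\nu(\{i+s\}).$$

Choose a $\mathbb Q$-linear map $\pi:\mathbb C\to\mathbb Q$ with $\pi(\Lambda)=0$ and $\pi(\tau)=1$. Let $x$ run over base points of the finitely many lines, modulo $\Lambda$, on which $W$ has support. Write $B_x$ for the corresponding polynomials. Both parts of (E2) together give
$$\sum_x\sum_i\big(\pi(x)+i+\tfrac l2\big)\,o_x(i)=0.$$

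The numbers $o_x(i)$ are bounded. Apart from boundedly many values of $i$, they vanish outside $-l\le i\le0$. Inside that range, again with boundedly many exceptions, they equal $B_x(-i/l)$ minus a constant, up to an error tending to $0$. Dividing by $l^2$ and letting $l\to\infty$, we obtain
$$\sum_x\int_0^1(\tfrac12-t)B_x(t)\,dt=0.$$
Since $B_x$ is non-increasing, each integral is nonnegative, and it vanishes only if $B_x$ is constant. ∎

**Corollary 5.4.** *The support of a simple elliptic module on a line is never a single point.*

*Proof.* Suppose the support is $\{0\}$, and put $\nu_0=\nu(\{0\})>0$. By Proposition 5.3, $N([0,l))=\nu_0dh_l$ for $l\ge1$. Also $N([i,j))=0$ for $i>0$. Row $0$ of (5.2) then gives $N'([0,n))=\nu_0d>0$.

On the other hand, $L_0(0)\otimes1$ is nonzero on $W\otimes C_{[0,n)}$ by the mirror of Lemma 3.1, and $L_i(0)$ is invertible for $i>0$. So $L'_{[0,n)}(0)$ is a nonzero morphism. Since $C_{[0,n)}$ is one-dimensional, its source and target are simple. It is therefore an isomorphism, which means $N'([0,n))=0$. This is a contradiction. ∎

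## 6. Simple modules of dimension $n$

Let $\chi$ be a one-dimensional elliptic module. Since all $\delta_x(\chi)$ vanish, $L_\chi$ defines a holomorphic map $\mathbb C/\Lambda\to\operatorname{PGL}(V)$, which must be constant. So $L_\chi$ is a scalar function times a constant operator $g$, and (3.1) says that $g\otimes g$ commutes with $R$. It follows that $\chi$ has an inverse under $\otimes$, and that $\chi\otimes C_J\cong C_J\otimes\chi$.

### 6.1. The descent

**Lemma 6.1.** *Let $W$ be a simple elliptic module whose support on a line has largest element $0$. There are an integer $q$ with $1\le q\le n-1$ and a simple submodule $W'\subseteq W\otimes C_{[0,q)}$ such that:*

1. *$\delta_s(W')=0$ for $s>0$, $\ \delta_0(W')<\delta_0(W)$, and $\delta_s(W')\le\delta_s(W)$ for $s<-1$;*
2. *$\dim W'\le\dim W$.*

*Proof.* Put $W_0=W$. Define $W_k=\sigma_{k-1}W_{k-1}$ for as long as $\delta_{k-1}(W_{k-1})>0$.

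We first show that $W_k\subseteq W\otimes C_{[0,k)}$. By induction it is enough to show, for $k\ge2$, that the projection $W_k\to W_{k-2}\otimes A_{[k-2,k)}$ is zero. If it is not zero, it is injective.

Put $s=k-1$. Subadditivity gives $\delta_s(W_{k-2})=0$, and Lemma 4.4 gives $\delta_s=a_s=0$ for $A_{[k-2,k)}$. So every nonzero submodule of $W_{k-2}\otimes A_{[k-2,k)}$ has $a_s$ equal to $a_s(W_{k-2})$. But Proposition 3.2(3) gives $a_s(W_k)>a_s(W_{k-1})\ge a_s(W_{k-2})$. Hence the projection is zero.

For $k\ge1$ we have $a_0(W_k)\ge a_0(W_1)>a_0(W)$. Also $b_0(W_k)\ge b_0(W)$, because $b_0(C_{[0,k)})=0$. Thus $\delta_0(W_k)<\delta_0(W)$.

This excludes $k=n$, since $W\otimes C_{[0,n)}$ is simple and has the same $\delta_0$ as $W$. So the construction stops at some $q\le n-1$, with $\delta_q(W_q)=0$. Put $W'=W_q$. The rest of (1) follows from Lemma 4.4.

For (2), we use the rectangular modules of (H5) with $q$ rows. Let $M_l$ be the image under $\mathcal F$ of the one with $l$ columns and first column $\operatorname{col}([1,q+1))$. Let $M'_{l+1}$ be the image of the one with $l+1$ columns and first column $\operatorname{col}([0,q))$.

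By (5.1) their dimensions are $m_l$ and $m_{l+1}$, where $m_l$ is the dimension of the irreducible $\operatorname{GL}_n$-module with highest weight $(l^q)$. By Weyl's formula, $m_l$ is a polynomial in $l$.

By (H5) there is a surjection $C_{[0,q)}\otimes M_l\to M'_{l+1}$. The composite
$$W'\otimes M_l\to W\otimes C_{[0,q)}\otimes M_l\to W\otimes M'_{l+1}$$
is nonzero by Lemma 3.1. The module $M_l$ is built by operations $\sigma_s$ with $s>0$, so $W'\otimes M_l$ is simple by (1) and Proposition 3.2(4). The composite is therefore injective, and $m_l\dim W'\le m_{l+1}\dim W$. Now let $l\to\infty$. ∎

### 6.2. The smallest modules

**Proposition 6.2.** *Let $W$ be a simple elliptic module with nonempty support on a line. Then $\dim W\ge n$. If $\dim W=n$, then $W\cong\chi\otimes C_J$ for a one-dimensional elliptic module $\chi$ and an interval $J$ in that line with $|J|\in\{1,n-1\}$.*

*Proof.* Let the support have least element $i_-$ and largest element $0$, and take $W'$ as in Lemma 6.1. By Corollary 5.4, $i_-\le-1$. So the support of $W'$ lies in $[i_-,0]$, and $\delta_0$ has decreased. We may therefore argue by induction on the pair (diameter of the support, value of $\delta$ at its largest element), ordered lexicographically.

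Put $J'=[q-n,0)$ and $D=C_{[q-n,q)}$. The one-dimensional module $D$ is a quotient of $C_{[0,q)}\otimes C_{J'}$. By Lemma 3.1, the morphism
$$W'\otimes C_{J'}\to W\otimes C_{[0,q)}\otimes C_{J'}\to W\otimes D\tag{6.1}$$
is nonzero. It is surjective because $W\otimes D$ is simple.

Suppose the support of $W'$ on the line is empty. Then $W'\otimes C_{J'}$ is simple by Proposition 3.2(4), so (6.1) is an isomorphism. Thus $\dim W=\binom nq\dim W'$, and both assertions follow.

Otherwise $\dim W\ge\dim W'\ge n$ by induction. If $\dim W=n$, then $W'\cong\chi\otimes C_J$ with $|J|\in\{1,n-1\}$. By (6.1), $W$ is, up to a one-dimensional factor, a composition factor of $C_J\otimes C_{J'}$.

Now use (H4), Proposition 4.1 and (5.1). The $\operatorname{GL}_n$-module $\bigwedge^{|J|}\mathbb C^n\otimes\bigwedge^{|J'|}\mathbb C^n$ contains the Cartan product of its two factors, which has dimension greater than $n$. When there are two composition factors, this constituent does not occur in the one indexed by $J\cup J'$ and $J\cap J'$. So the only composition factor that can have dimension $n$ is $C_{J\cup J'}\otimes C_{J\cap J'}$. If it does, then one of its tensor factors is one-dimensional and the other is $C_{J''}$ with $|J''|\in\{1,n-1\}$. ∎

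## 7. Quasi-periodicity

### 7.1. The zeros of $c$

Let $\Gamma$ be the set of $\gamma\in\mathbb C$ for which
$$R(u+\gamma)=f_\gamma(u)\,(g_\gamma\otimes\phi_\gamma^{-1})\,R(u)\,(\phi_\gamma\otimes1)\tag{7.1}$$
for some scalar function $f_\gamma$ and some $g_\gamma,\phi_\gamma\in\operatorname{GL}(V)$ such that $g_\gamma\otimes g_\gamma$ commutes with $R$.

The set $\Gamma$ is a group containing $\Lambda$, and it preserves the divisor of $c$. It is therefore a lattice. An isomorphism $V_x\cong\chi\otimes V_y$, with $\chi$ one-dimensional and elliptic, is an identity of the form (7.1) with $\gamma=x-y$.

**Proposition 7.1.** *All zeros of $c$ are simple, and one of the following holds.*

* *(I) The zero set of $c$ is $\pm\tau+\Gamma$.*
* *(II) $n\ge3$ and the zero set is $(\pm\tau+\Gamma)\cup(\pm u_1+\Gamma)$, where $2u_1-n\tau\in\Gamma$. Moreover $R(u_1)=\mathbf v\mathbf v^*$ for a nondegenerate tensor $\mathbf v\in V\otimes V$ and a nondegenerate bilinear form $\mathbf v^*$.*

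*Proof.* Suppose first that $R(u)$ and $R(u')$ have rank one. Then $V_0\otimes V_u$ has a one-dimensional submodule $\chi$, and $V_{u'}\otimes V_0$ has a one-dimensional quotient $\chi'$. The composite
$$V_{u'}\otimes\chi\to V_{u'}\otimes V_0\otimes V_u\to\chi'\otimes V_u$$
is nonzero by the mirror of Lemma 3.1, so it is an isomorphism. Hence $u-u'\in\Gamma$. Taking $u=u'$ shows that the two tensors defining $R(u)$ are nondegenerate.

Now let $z_0$ be a zero of $c$, so that $\delta_{z_0}(V_0)>0$. By Proposition 6.2, $V_0\cong\chi\otimes C_J$, where
$$J=\{y+\tau,\dots,y+|J|\tau\}$$
lies on the line through $z_0$. By Lemma 4.4, the zero is simple and $z_0\in\{y,\ y+(|J|+1)\tau\}$.

If $|J|=1$, then $y+\tau\in\Gamma$, so $z_0\in\pm\tau+\Gamma$.

Otherwise $|J|=n-1\ge2$. Both $V_y\otimes C_J$ and $C_J\otimes V_{y+n\tau}$ contain a one-dimensional submodule, namely a column of length $n$. So $V_y\otimes V_0$ and $V_0\otimes V_{y+n\tau}$ do too. By Proposition 3.2(1), $R(-y)$ and $R(y+n\tau)$ have rank one.

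By the first paragraph, all such points lie in a single coset $u_1+\Gamma$. Hence $2u_1-n\tau\in\Gamma$ and $z_0\in\pm u_1+\Gamma$. ∎

### 7.2. Normalization

Let $\wp$ be the Weierstrass function of $\Gamma$. Divide $R$ by a theta function with simple zeros on $\Gamma$ in case (I), and on $\Gamma\cup(u_1+\Gamma)$ in case (II). After multiplying by a suitable $e^{qu^2+q'}$, we obtain a meromorphic multiple $r(u)$ of $R(u)$ such that
$$r(u)r(-u)=\wp(\tau)-\wp(u),\qquad\operatorname{res}_0r=I.\tag{7.2}$$
We remain free to multiply $r$ by $e^{au}$.

For $\lambda\in\Lambda$, the scalar $r(u+\lambda)/r(u)$ is the exponential of a linear function, and (7.2) forces it to be constant. So the entries of $r$ are $\mu$-functions for a character $\mu$ of $\Lambda$.

When (7.1) is written for $r$, the factor $f_\gamma$ is then an elliptic function without zeros or poles. It is constant, and we absorb it into $g_\gamma$. Putting $\alpha_\gamma=\phi_\gamma\otimes1$ and $\beta_\gamma=g_\gamma^{-1}\otimes\phi_\gamma$, we get
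$$r(u+\gamma)=\beta_\gamma^{-1}r(u)\alpha_\gamma=\alpha_\gamma r(u)\beta_\gamma^{-1}.\tag{7.3}$$
The second equality follows from the first by inverting and using (7.2). The residue of $r$ at $\gamma$ is
$$U_\gamma=g_\gamma\phi_\gamma\otimes\phi_\gamma^{-1}.$$

**Lemma 7.2.** *The map $\gamma\mapsto g_\gamma$ is a representation of $\Gamma$ and $\gamma\mapsto\phi_\gamma$ is a projective representation. Both are scalar on $\Lambda$. There are alternating bicharacters $\epsilon$ and $\kappa$ of $\Gamma$ such that*
$$\phi_\gamma\phi_{\gamma'}=\epsilon(\gamma,\gamma')\phi_{\gamma'}\phi_\gamma,\qquad g_\gamma\phi_{\gamma'}=\kappa(\gamma,\gamma')\phi_{\gamma'}g_\gamma.$$
*The operators $\alpha_\gamma\beta_\gamma$ commute with $r(u)$.*

*Proof.* The residue $U_\gamma$ determines $\phi_\gamma$ up to a scalar, and then determines $g_\gamma$. Composing (7.3) for $\gamma$ and $\gamma'$ now gives the first two sentences and the existence of $\epsilon$.

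The operator $g_\gamma\otimes g_\gamma$ commutes with $U_{\gamma'}$. Comparing second tensor factors gives $\kappa$.

Taking residues at $0$ in (7.3) shows that $\alpha_\gamma$ and $\beta_\gamma$ commute, that is, $\kappa(\gamma,\gamma)=1$. The last assertion then follows from (7.3). ∎

## 8. The R-matrix is never self-dual

**Proposition 8.1.** *Case (II) of Proposition 7.1 does not occur.*

*Proof.* Assume it does, and scale $\mathbf v^*$ so that $\operatorname{res}_{u_1}r=\mathbf v\mathbf v^*$. Let $\mathfrak S$ be the group generated by the operators $g_\gamma\otimes g_\gamma$ and $\alpha_\gamma\beta_\gamma=g_\gamma^{-1}\phi_\gamma\otimes\phi_\gamma$. It commutes with $r$, so $\mathbf v$ is a common eigenvector of $\mathfrak S$.

Commutators in $\mathfrak S$ are scalars and they fix $\mathbf v$, so $\mathfrak S$ is abelian. This means that $\kappa^2=\epsilon^2=1$. Let $\mathcal S\subseteq V\otimes V$ be the joint eigenspace of $\mathfrak S$ that contains $\mathbf v$, and let $D=\dim\mathcal S$. Each $r(u)$ preserves $\mathcal S$.

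Let $\mathcal Z\subseteq\operatorname{End}V$ be the commutant of all the $g_\gamma$ and $\phi_\gamma$. Since $\mathbf v$ is nondegenerate,
$$\mathcal S=(\mathcal Z\otimes1)\mathbf v=(1\otimes\mathcal Z)\mathbf v.\tag{8.1}$$

**Step 1: we may assume that $g_\gamma^2=1$.** The vector $\mathbf v$ spans a submodule of $V_0\otimes V_{u_1}$. So there are a scalar function $F$ and an operator $g\in\operatorname{GL}(V)$ such that, for all $v\in V$,
$$r(u)_{12}\,r(u+u_1)_{23}(\mathbf v\otimes v)=F(u)\,gv\otimes\mathbf v.\tag{8.2}$$
Move $r(u)_{12}$ to the right-hand side. Because $\mathbf v$ is nondegenerate, the order of $F$ at each point is the order of $r(u+u_1)$ minus the order of $r(u)^{-1}$.

The functions $r(u+u_1)$ and $r(-u)$ are nowhere zero and have the same poles. So by (7.2), $F$ has the same divisor as $\wp(\tau)-\wp(u)$. It is also a $\mu^2$-function. By (E1), after multiplying $r$ by an exponential we may assume that $F$ is $\Gamma$-periodic.

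By (7.3) and the symmetry $g_\gamma\otimes g_\gamma$, replacing $u$ by $u+\gamma$ turns the operator $r_{12}r_{23}$ in (8.2) into
$$(g_\gamma^2)_1\,(\alpha_\gamma\beta_\gamma)^{-1}_{23}\;r_{12}r_{23}\;(\alpha_\gamma\beta_\gamma)_{12}.$$
The two eigenvalues of $\alpha_\gamma\beta_\gamma$ on $\mathbf v$ cancel. Hence $g_\gamma^2=1$.

**Step 2: Abel's theorem on $\mathcal S$.** Put $Z=\Gamma$ if $\epsilon=\kappa=1$, and $Z=2\Gamma$ otherwise. An alternating $\pm1$-valued bicharacter on a lattice of rank two is either trivial or nondegenerate modulo $2$. It follows that $\alpha_\gamma$ and $\beta_\gamma$ preserve $\mathcal S$ when $\gamma\in Z$, and that $\beta_\gamma$ moves $\mathcal S$ to a different eigenspace when $\gamma\notin Z$.

The residue of $r$ at $u_1+\gamma$ commutes with $\mathfrak S$ and has image $\mathbb C\beta_\gamma^{-1}\mathbf v$. So it vanishes on $\mathcal S$ unless $\gamma\in Z$.

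Let $G(u)=\det r(u)|_{\mathcal S}$. Under $\gamma\in Z$ it has the multiplier $\det U_\gamma|_{\mathcal S}$, a character of finite order. Let $k_\gamma$ be the nullity of $r(\tau+\gamma)|_{\mathcal S}$. By (7.2), the divisor of $G$ modulo $Z$ is
$$[-u_1]-[u_1]+\sum_{\gamma\in\Gamma/Z}\Big(k_\gamma[\tau+\gamma]+(D-k_\gamma)[-\tau-\gamma]-D[\gamma]\Big).$$
Since $2\Gamma\subseteq Z$, its sum is congruent modulo $Z$ to
$$\Big(\sum_{\gamma\in\Gamma/Z}(2k_\gamma-D)\Big)\tau-2u_1.\tag{8.3}$$
This point is torsion by (E2). As $2u_1-n\tau\in\Gamma$ and $\tau$ is not torsion, we conclude that
$$\sum_{\gamma\in\Gamma/Z}(2k_\gamma-D)=n.\tag{8.4}$$

**Step 3: the case $Z=2\Gamma$.** Some commutator in $\operatorname{GL}(V)$ equals $-1$. Taking determinants shows that $n$ is even, so $n\ge4$.

For $\gamma\in Z$ we have $g_\gamma=1$ and $U_\gamma=\phi_\gamma\otimes\phi_\gamma^{-1}$. These $\phi_\gamma$ are central in $\mathcal Z$. Decompose $V$ into their joint eigenspaces $V^{\lambda}$, and let $\mathcal Z^\lambda$ be the corresponding blocks of $\mathcal Z$.

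The tensor $\mathbf v$ is an eigenvector of $\phi_\gamma\otimes\phi_\gamma$, so it pairs each $V^\lambda$ with some $V^{\lambda^*}$, and $\lambda^{**}=\lambda$. By (8.1), the space $\mathcal S\cap(V^\lambda\otimes V^{\lambda^*})$ has dimension $\dim\mathcal Z^\lambda$, and also $\dim\mathcal Z^{\lambda^*}$. So the eigenvalues $\lambda/\lambda^*$ and $\lambda^*/\lambda$ of $U_\gamma$ on $\mathcal S$ have equal multiplicities, and $\det U_\gamma|_{\mathcal S}=1$.

Thus $G$ is $Z$-periodic. By (E2), (8.3) and (8.4), $n\tau-2u_1\in2\Gamma$. Hence $\frac n2\tau\in u_1+\Gamma$ is a zero of $c$. This contradicts nonresonance.

**Step 4: the case $Z=\Gamma$.** Now all the $g_\gamma$ and $\phi_\gamma$ commute, and we can scale $\phi$ to be a representation with finite image. Suppose it has $s\le n$ distinct weights $\lambda$. Let $\mathcal S_\lambda$ be the $\lambda$-eigenspace of $\alpha$ on $\mathcal S$, and put $D_\lambda=\dim\mathcal S_\lambda$. By nondegeneracy, the components $\mathbf v_\lambda$ and $\mathbf v^*_\lambda$ are nonzero for each weight $\lambda$.

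Let $w$ be the character by which $\alpha\beta$ acts on $\mathcal S$, and put $\bar\lambda=w/\lambda$. By (7.3), the block $r_{\lambda'\lambda}:\mathcal S_\lambda\to\mathcal S_{\lambda'}$ has the multiplier $\lambda\lambda'/w$. This has finite order, and it is trivial only for $\lambda'=\bar\lambda$. The block has a simple pole at $u_1$, with residue $\mathbf v_{\lambda'}\mathbf v^*_\lambda$. It has a pole at $0$ only when $\lambda'=\lambda$, and then the residue is the identity.

If $\lambda=\bar\lambda$, the residue theorem gives $1+\mathbf v_\lambda\mathbf v_\lambda^*=0$ on $\mathcal S_\lambda$. So $D_\lambda=1$.

If $\lambda\ne\bar\lambda$, take $0\ne v\in\mathcal S_\lambda$ with $\mathbf v^*(v)=0$. By (E1), $r(u)v\in\mathcal S_\lambda\oplus\mathcal S_{\bar\lambda}$. Some coordinate of $r_{\lambda\lambda}(u)v$ has a simple pole at $0$ and no other pole modulo $\Gamma$. By (E2) its zeros are torsion, so $r_{\lambda\lambda}(\tau)v\neq0$.

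From each pair $\lambda\neq\bar\lambda$ choose the member with the larger $D_\lambda$. We have just shown that $r(\tau)$ is injective on the direct sum of the spaces $\mathcal S_\lambda\cap\ker\mathbf v^*$, taken over the chosen $\lambda$. Therefore
$$\operatorname{rank}r(\tau)|_{\mathcal S}\ \ge\ \tfrac12\sum_\lambda(D_\lambda-1)=\tfrac12(D-s),$$
where the sum runs over all the weights. By (8.4), this rank equals $\frac12(D-n)$. Hence $s=n$. Then (8.1) gives $D=n$, so $r(\tau)|_{\mathcal S}=0$.

Since $n\ge3$, there are weights $\lambda$ and $\lambda'\notin\{\lambda,\bar\lambda\}$. The nonzero scalar function $r_{\lambda'\lambda}$ has a single simple pole, at $u_1$, and it vanishes at $\tau$. By (E2), $\tau-u_1$ is torsion. So $(n-2)\tau$ is torsion, a contradiction. ∎

## 9. Identification with Belavin's R-matrix

We are now in case (I). The only poles of $r$ are simple poles on $\Gamma$.

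### 9.1. The Heisenberg group

By (7.2) and (7.3), $\det r$ has zeros of order $\binom{n+1}2$ on $\tau+\Gamma$ and of order $\binom n2$ on $-\tau+\Gamma$. The sum of its divisor on $\mathbb C/\Lambda$ is therefore $|\Gamma/\Lambda|\,n\tau$ plus a torsion point. By (E2), **the character $\mu$ is not special**. By (E1), every entire $\mu$-function is zero.

**Lemma 9.1.** *The projective representation $\phi$ is irreducible.*

*Proof.* Suppose $X\in\operatorname{End}V$ commutes with every $\phi_\gamma$. Then $1\otimes X$ commutes with all the residues $U_\gamma$. So the entries of $[1\otimes X,r(u)]$ are entire $\mu$-functions, and they vanish.

Thus $X$, acting in the last tensor factor, preserves the line $C_{[0,n)}\subseteq V^{\otimes n}$. It acts there by a scalar, and Lemma 3.1 shows that $X$ equals this scalar. Finally, $\phi$ has finite image in $\operatorname{PGL}(V)$, so it is completely reducible. ∎

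Since $\Gamma$ has rank two, it follows that $\epsilon$ has order $n$ and that the $\phi_\gamma$, for $\gamma\in\Gamma/n\Gamma$, form a basis of $\operatorname{End}V$. Any invertible operator that commutes with all of them up to scalars is a multiple of one of them.

This applies to $g_\gamma$. Since $\kappa$ is alternating, $\kappa=\epsilon^j$ for an integer $j$, and $g_\gamma$ is a multiple of $\phi_{j\gamma}$. The $g_\gamma$ commute with each other, so $n\mid j^2$. Consequently the order $m=n/\gcd(j,n)$ of $\kappa$ satisfies $m^2\mid n$.

### 9.2. Removing the twist

The $\phi_\gamma$ permute the joint eigenspaces of $g$ transitively. So there is a grading $V=\bigoplus_{x\in\Gamma/m\Gamma}V^{(x)}$, and a character $\xi$ of $\Gamma$, such that
$$\phi_\gamma V^{(x)}=V^{(x+\gamma)},\qquad g_\gamma|_{V^{(x)}}=\xi(\gamma)\kappa(\gamma,x).$$
The operator $r$ preserves the total degree.

Choose a bicharacter $\omega$ of $\Gamma/m\Gamma$ with $\omega(x,y)/\omega(y,x)=\kappa(y,x)$, and put $r'=\Omega r\Omega^{-1}$ as in §1.2. For fixed $\gamma$, let $p$ and $p'$ act on $V^{(x)}$ by $\omega(\gamma,x)$ and $\omega(x,\gamma)$ respectively. Then
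$$\Omega\alpha_\gamma\Omega^{-1}=\phi_\gamma\otimes p,\qquad\Omega\beta_\gamma^{-1}\Omega^{-1}=g_\gamma p'^{-1}\otimes\phi_\gamma^{-1}.$$
The operator $p\otimes p$ commutes with $r'$, and $g_\gamma p'^{-1}p=\xi(\gamma)$. With $\phi'_\gamma=p^{-1}\phi_\gamma$, we obtain
$$r'(u+\gamma)=\xi(\gamma)\,(1\otimes\phi_\gamma'^{-1})\,r'(u)\,(\phi'_\gamma\otimes1).\tag{9.1}$$

The R-matrix $R^\omega$ satisfies the same hypotheses as $R$, so $\phi'$ is irreducible by Lemma 9.1. Rescale the variable so that $\Gamma=\frac1n(\mathbb Z+\mathbb Z\eta)$. By the Stone–von Neumann theorem, there is a basis of $V$ in which $\phi'_{1/n}$ and $\phi'_{\eta/n}$ are multiples of $S^k$ and $T$, for some $k$ prime to $n$.

The $g_\gamma$ commute with the $\phi'_{\gamma'}$ up to scalars, and they form a group isomorphic to $\mathbb Z_m^2$ modulo scalars. This group must be the one generated by $S^{n/m}$ and $T^{n/m}$. So our grading is the one in §1.2, up to a shift of the degrees. The shift is removed by translating the basis of $V$ by an element of $\langle S,T\rangle$, which does not affect (9.1).

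### 9.3. Proofs of Theorem 1.2 and Corollary 1.3

*Proof of Theorem 1.2.* Conditions (1) and (2) are equivalent by Proposition 4.3.

Assume (2), so that §§5–9.2 apply. Multiply $r'$ by an exponential to arrange that $\xi(1/n)=(-1)^{n-1}$, and choose $\tau'$ with
$$\xi(\eta/n)=e\big(\tau'-\tfrac{n+1}2\eta\big).$$
The point $\tau'$ is not torsion, since otherwise $\xi$, and hence $\mu=\xi|_\Lambda$, would be special.

Let $\theta$ be the theta function with simple zeros on $\mathbb Z+\mathbb Z\eta$ that satisfies $\theta(z+1)=\theta(z)$ and $\theta(z+\eta)=-e(-z)\theta(z)$. By (1.2), the function
$$n\theta'(0)\,R_{n,k,\tau'}(u)/\theta(nu)$$
satisfies (9.1). It has the same poles as $r'$ and the same residue $I$ at $0$. The entries of its difference with $r'$ are therefore entire $\mu$-functions, and so are zero.

Thus $R^\omega$ equals $R_{n,k,\tau'}$ up to a nowhere zero scalar function, and $R$ is the twist of $R_{n,k,\tau'}$ by $\omega^{-1}$. Since $R(\tau)$ has rank $\binom n2$, we have $\tau\in\tau'+\Gamma$. This proves (3).

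Assume (3). By [CKS, Prop. 5.11], $A(R_{n,k,\tau'},\tau)$ is the Zhang twist of $Q_{n,k}(E,\tau')$ by an element of $\langle S,T\rangle$. Its Hilbert series is $(1-t)^{-n}$ by [CKS, Thm. 1.1], and the cocycle twist does not change this. So (2) holds. ∎

*Proof of Corollary 1.3.* The first assertion follows from Theorem 1.2 and the last paragraph of its proof. If $n$ is squarefree, then $m=1$ and there is no cocycle twist. A Zhang twist does not change the category of graded modules [CKS, Prop. 5.11]. ∎
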